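\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\on}{\operatorname}
\newcommand{\Aug}{\on{Aug}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Cone}{\on{Cone}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\begin{document}

\title{Chekanov--Eliashberg algebras and disk potentials}
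\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blakey, Chanda, Sun and Woodward showed that the augmentation variety of a connected Legendrian covering a monotone Lagrangian is cut out by the disk potential. We compute the Chekanov--Eliashberg algebra itself, in its partially wrapped model. For a monotone torus it is quasi-isomorphic to the ring of functions on the zero scheme of the potential. For a monotone Lagrangian of any topology we determine which representations of the fundamental group, of any rank, extend to the algebra. No bound on the Chern number of the base is needed. For a torus that is not monotone we compute the cohomology, in terms of the leading part of the potential. As applications, we prove homological mirror symmetry for $\C^n$ stopped at the lift of any monotone torus in $\CP^{n-1}$, and we show that the lifts of Vianna's tori and of their higher-dimensional analogues have no exact fillings.
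\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The augmentation variety of a Legendrian records the one-dimensional representations of its Chekanov--Eliashberg algebra. In this paper we compute the algebra itself for Legendrians that cover an embedded Lagrangian.

Let $(Y,\omega)$ be a closed symplectic manifold. Let $p:Z\to Y$ be a circle bundle with a connection form $\alpha$ such that $d\alpha=p^*\omega$ and the fibers have length one. Throughout, $\Lambda\subset Z$ is a closed connected Legendrian whose image
\[ \Pi=p(\Lambda)\subset Y \]
is an embedded Lagrangian, equipped with an orientation and a spin structure. The map $\Lambda\to\Pi$ is a cyclic cover. We denote its degree by $k$, so that the shortest Reeb chords of $\Lambda$ have length $1/k$.

Dimitroglou Rizell and Golovko \cite[Conjecture 9.1]{DRG} conjectured that, for a monotone torus in $\CP^2$, the zero set of the disk potential of $\Pi$ covers the augmentation variety of $\Lambda$. Blakey, Chanda, Sun and Woodward \cite{BCSW} proved this in a Morse--Bott model of Legendrian contact homology, and sketched a refinement to the augmentation ideal. Their theorem applies to monotone $\Pi$ when $c_1(Y)$ is at least three times an integral class proportional to $[\omega]$.

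We work in a symplectic manifold $X$ of one of two kinds:
\begin{enumerate}
\item[(F)] $X$ is a Liouville manifold with boundary $Z$ at infinity, and $Y$ is arbitrary;
\item[(S)] $X$ is the symplectization of $Z$, and $c_1(Y)$ is a positive multiple of $[\omega]$ on $\pi_2(Y)$.
\end{enumerate}
By the Chekanov--Eliashberg algebra $CE(\Lambda)$ we mean the endomorphism algebra of the linking disk in the Fukaya category of $X$ stopped at $\Lambda$. Its cohomology is denoted $HE(\Lambda)$. It is an algebra over the chains $\cC$ on the based loop space, and we write
\[ \cC=C_{-*}(\Omega\Lambda),\qquad R=H^0(\cC)=\Z[\pi_1(\Lambda)]. \]
If $X$ is Weinstein with $c_1(X)=0$, then Asplund and Ekholm \cite[Theorems 1.1 and 1.2]{AE} identify $CE(\Lambda)\otimes\C$ with the dga generated by Reeb chords with loop space coefficients \cite{EL}. For a torus in the standard sphere this is the version of the dga considered in \cite{DRG}.

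Let $W_\Pi\in\Z[\pi_1(\Pi)]$ be the count of Maslov index two disks of area $1/k$ through a generic point of $\Pi$, weighted by their boundaries. These boundaries lie in a single coset of $\pi_1(\Lambda)$. Dividing by an element of that coset gives
\[ W_\Lambda\in R. \]
In case (F) with $k=1$, an integer constant that depends on the filling must be added; see Lemma \ref{lem:lift} and Definition \ref{def:W}.

We call $(X,\Lambda)$ \emph{monotone} if it has the grading of Definition \ref{def:monotone}. In that case $W_\Pi$ is the whole disk potential. The condition holds if $Y$ is simply connected, $[\omega]$ is primitive, $\Pi$ is monotone, and $X$ is the symplectization or a filling with $c_1(X)=0$. A non-primitive class is handled by passing to a finite cover of $Z$ (Remark \ref{rem:cover}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be as in \textup{(F)} or \textup{(S)}.
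\begin{enumerate}[\rm(a)]
\item There is a quasi-isomorphism of complexes of left $R$-modules
\[ R\Lotimes_{\cC}CE(\Lambda)\simeq\Cone\big(R\xrightarrow{\ \cdot\,W_\Lambda\ }R\big) \]
taking the unit to the generator of the second copy of $R$.
\item If $\Lambda$ is aspherical, then $HE^{\on{even}}(\Lambda)=R/(W_\Lambda)$ as a ring, and $HE^{\on{odd}}(\Lambda)\cong\{s\in R \mid sW_\Lambda=0\}$.
\item If $\Lambda$ is a torus, $(X,\Lambda)$ is monotone and $W_\Lambda\neq0$, then there is a quasi-isomorphism of $\Z$-graded $A_\infty$-algebras
\[ CE(\Lambda)\simeq\Z[H_1(\Lambda)]/(W_\Lambda), \]
compatible with the maps from $R=\Z[H_1(\Lambda)]$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) need no monotonicity of $\Pi$. In case (F), and over a field, the tensor product in (a) can be removed for every $\Lambda$ (Proposition \ref{prop:loop}). The description of the augmentation variety extends to all ranks and all fields.

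\begin{theorem}\label{thm:rep}
Suppose that $(X,\Lambda)$ is monotone. A representation of $\pi_1(\Lambda)$, of any rank and over any field, extends to a $CE(\Lambda)$-module concentrated in degree zero if and only if $W_\Lambda$ acts on it by zero.
\end{theorem}

For example, let $\Pi\subset\CP^{n-1}$ be the Clifford torus and $X=\C^n$. Then $k=n$, and the $n$ disks of Maslov index two give
\[ CE(\Lambda)\simeq\Z[y_1^{\pm1},\dots,y_{n-1}^{\pm1}]/(1+y_1+\dots+y_{n-1}), \]
up to signs that depend on the spin structure. This is the ring of functions on the pair of pants, in agreement with Nadler's mirror theorem \cite{Nadler}. The same statement now follows for every monotone torus.

\begin{corollary}[Corollary \ref{cor:hms} below]
Let $\Lambda\subset S^{2n-1}$ be the lift of a monotone torus in $\CP^{n-1}$. The zero scheme $V_\Lambda$ of $W_\Lambda$ is smooth over $\Z$, and
\[ \Perf\cW(\C^n,\Lambda)\simeq\Perf(V_\Lambda). \]
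\end{corollary}

The lift of the Clifford torus has no exact filling. This is due to Dimitroglou Rizell \cite{DR} and Treumann--Zaslow \cite{TZ} for $n=3$, and to \cite{BCSW} for all $n\geq3$. The lift of the Chekanov torus in $\CP^2$ is treated in \cite{DRG}. Knowing the whole algebra gives an obstruction that applies to infinite families.

\begin{theorem}[Theorem \ref{thm:fill} below]
If the lift of a monotone torus in $\CP^{n-1}$, $n\geq3$, has an exact filling in $\C^n$, then $W_\Lambda$ has a binomial factor. In particular, the lifts of the tori of Vianna \cite{Vianna} and of Chanda--Hirschi--Wang \cite{CHW} have no exact fillings.
\end{theorem}

To prove Theorem \ref{thm:main} we replace one copy of the linking disk by a Lagrangian $\Lambda\times\R$ with a local system. The wrapping of this Lagrangian stops after one turn, leaving a complex with two generators. We find the differential by closing the Lagrangian up to a circle bundle over $\Pi$ and applying Oh's formula for the square of the Floer differential \cite{Oh}.

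Several ideas come from earlier work. Sylvan \cite{Sylvan} showed that a stop which can be moved once around the boundary gives a two-term description of this kind, without computing the map in it. Oh's formula is used to produce matrix factorizations by Cho--Hong--Lau \cite{CHL}. Disks are lifted to the circle bundle as in \cite{BK,QL}. Two other papers relate $\Lambda$ to the Floer theory of $\Pi$. Kuwagaki--Petr--Shende \cite{KPS} recover the Fukaya category of $\Pi$ from finite-dimensional modules over the algebras of many parallel copies of $\Lambda$. Bae--Kang--Kim \cite{BKK} identify the equivariant Rabinowitz Floer homology of $\Lambda$ with the quantum homology of $\Pi$, and obstruct fillings of Maslov class zero when the latter is non-zero mod two.

\begin{remark}
We do not compare our model with that of \cite{BCSW}, and in case (S) we do not compare it with a dga generated by Reeb chords. If $\Pi$ is not monotone, we do not determine the higher products on $HE(\Lambda)$. We also leave open whether the potential of a monotone torus in $\CP^{n-1}$, $n\geq3$, can ever have a binomial factor.
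\end{remark}

\section{The algebra of a Legendrian}

In this section we define $CE(\Lambda)$ and express it in terms of a Lagrangian whose wrapping is easy to follow. Coefficients are integers unless stated otherwise, and complexes are $\Z/2$-graded until Section \ref{sec:aug}. We write $SZ=(0,\infty)\times Z$ for the symplectization, with coordinate $r$ and Liouville form $r\alpha$. In case (F) it is an open subset of $X$.

We use the partially wrapped Fukaya category $\cW(X,\Lambda)$ of Ganatra--Pardon--Shende \cite{GPS1,GPS2}. Its objects are exact spin Lagrangians that are conical at infinity and avoid the stop $\Lambda$ there. As in \cite{Ab2}, we let them carry local systems of any rank, and write $K_E$ for $K$ with the local system $E$. We need three properties.
\begin{enumerate}[(W1)]
\item The group $HW(L,K)$ is the direct limit of Floer cohomologies over negative isotopies of $K$, or over positive isotopies of $L$, that avoid the stop. An isotopy is cofinal if the boundary at infinity eventually leaves every compact subset of the complement of the stop. The continuation maps are isomorphisms as long as the boundaries of $L$ and $K$ do not cross \cite[Section 3]{GPS1}, \cite[Section 2]{GPS2}.
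\item An inclusion of stopped Liouville sectors induces a functor, which is the identity on Floer complexes before wrapping \cite[Section 2]{GPS2}.
\item If $K^+$ is obtained by pushing the boundary of $K$ positively and transversally through the stop at a point $q$, there is an exact triangle $K^+\to K\to D_q$, where $D_q$ is the linking disk at $q$ \cite[Theorem 1.10]{GPS2}. If $K$ carries a local system $E$, the third term is $E_q\otimes D_q$. The proof is an action filtration argument and is unaffected by the local system.
\end{enumerate}

We use (W3) only inside an ordinary Liouville sector near the stop. The definition of the category and properties (W1), (W2) depend on the filling only through compactness of moduli spaces of dimension at most one. We now establish this compactness in case (S). The index argument is familiar from \cite[Section 9.5]{CiO}; one more step is needed for spheres of Chern number one.

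Fix a generic compatible almost complex structure $J_Y$ on $Y$, and let $J_0$ be its cylindrical, circle-invariant lift to $SZ$. In case (S) we take all Lagrangians in $\{r\geq1\}$, and all almost complex structures equal to $J_0$ on $\{r\leq1/2\}$. The upper bound for $r$ along holomorphic curves is local to the positive end and holds as in \cite{GPS1}. The lower bound is the following.

\begin{lemma}\label{lem:compact}
In case \textup{(S)}, consider a moduli space of holomorphic polygons of bounded area and expected dimension at most one, for a generic domain-dependent $J$ or a generic path of such. Then all its curves lie in $\{r\geq r_0\}$ for some $r_0>0$.
\end{lemma}

\begin{proof}
Spheres of Chern number one in $Y$ are simple and cannot bubble. Their union $\Sigma$ is therefore the image of a compact manifold of dimension $\dim Y-2$.

Suppose that $r$ is not bounded below. By the compactness theorem of \cite{BEHWZ}, a sequence of curves converges to a building whose top level $u$ is a possibly broken polygon with negative interior punctures. By Stokes' theorem the top level has no component without boundary. The $i$-th puncture is asymptotic to a multiple of the fiber over some $b_i\in Y$, and is capped by a building of genus zero. This cap projects to a non-constant stable sphere through $b_i$, of Chern number $m_i\geq1$.

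By additivity of the index, the expected dimension of $u$, with the points $b_i$ free, is at most $1-\sum(2m_i-2)$. Every punctured component crosses the region $1/2<r<1$, where $J$ may be perturbed. So we may assume that $u$ is regular and that the maps $u\mapsto b_i$ are transverse to $\Sigma$. Regularity forces $m_i=1$ for all $i$. Then $b_i\in\Sigma$, a condition of codimension two, which is impossible in a family of dimension at most one.
\end{proof}

Next we describe the Lagrangians that we use. The Reeb flow $\phi^t$ preserves $\Lambda$ for $t\in\frac1k\Z$, and displaces it for all other $t$. So there is a fibration
\[ \theta:\Gamma:=p^{-1}(\Pi)\to\R/\tfrac1k\Z \]
with fibers $\phi^\theta(\Lambda)$, and $d\theta=\alpha|_\Gamma$. Put $Q=(0,\infty)\times\Gamma\subset X$. The map $(r,\theta)$ fibers $Q$ over a cylinder. The preimage $L_\gamma\subset Q$ of an embedded curve $\gamma$ in the cylinder is a Lagrangian, on which the Liouville form is the pullback of $r\,d\theta$. It inherits a spin structure from $TL_\gamma\cong p^*T\Pi\oplus\R$.

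For $s<t<s+1/k$ and $h>1$, let $\gamma(s,t;h)$ be the arc that comes down from infinity along $\theta=s$, runs along $r=h$ to $\theta=t$, and returns to infinity. Corners are always rounded.

A neighborhood of the stop contains the standard sector \cite{GPS2}
\[ P=T^*\Lambda\times\C_{\on{Re}\geq0},\qquad\text{stopped at }\Lambda\times\{+\infty\}. \]
For a small $\delta>0$, we place $P$ so that it meets $Q$ in $\Lambda\times\C_{\on{Re}\geq0}$, and so that near $Q$ the second factor is the half-strip $\{|\theta|\leq3\delta,\ r\geq1\}$. Let
\[ \gamma_0=\gamma(-\delta,\delta;3),\qquad U=L_{\gamma_0}. \]
The linking disk $D$ at $q\in\Lambda$ is the product $T_q^*\Lambda\times\gamma_0$, made conical by a perturbation away from $Q$. Thus $D\cap Q=\{q\}\times\gamma_0$.

The objects $D$ and $U$ are the images of the cotangent fiber and the zero section under the fully faithful stabilization functor from $\cW(T^*\Lambda)$ \cite[Theorem 1.5]{GPS2}. Abouzaid's theorem \cite{Ab1} therefore gives
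\begin{equation}\label{eq:local}
CW_P(D,D)\simeq\cC,\qquad CW_P(D,U_E)\simeq E,
\end{equation}
where $\cC$ acts on $E$ through the monodromy. We write $U_R$ for $U$ with the regular representation. Floer complexes with $U_R$ are left $R$-modules, in which each strip is weighted by the homotopy class of its boundary arc on $U$.

\begin{definition}
The \emph{Chekanov--Eliashberg algebra} is $CE(\Lambda)=CW_X(D,D)$, together with the map $\cC\to CE(\Lambda)$ given by (W2) and \eqref{eq:local}.
\end{definition}

The definition makes sense for any closed connected spin Legendrian. A Legendrian isotopy extends to a Hamiltonian isotopy of $X$ supported in $\{r\geq1\}$, so the result is a Legendrian isotopy invariant.

\begin{proposition}\label{prop:tensor}
Let $L$ be an object of $\cW(X,\Lambda)$ whose local system has finite rank. For every local system $E$ on $\Lambda$, composition gives a quasi-isomorphism
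\[ E\Lotimes_\cC CW_X(L,D)\to CW_X(L,U_E). \]
\end{proposition}

\begin{proof}
For any twisted complex $K$ of objects in $P$, composition gives a map
\[ CW_P(D,K)\Lotimes_\cC CW_X(L,D)\to CW_X(L,K), \]
compatible with exact triangles in $K$. Suppose that $K=F\otimes D$ is the linking disk with a trivial local system of fiber $F$. Since $L$ has finite rank and tensor products commute with direct limits, both sides are $F\otimes CW_X(L,D)$, and the map is a quasi-isomorphism. By \eqref{eq:local}, it is enough to show that $U_E$ is an iterated cone of such objects in $\cW(P)$.

Choose a small Morse function $f$ on $\Lambda$ with distinct critical values. Move the end $\theta=-\delta$ of $U$ across the stop through the one-jets of $f+t$, with $t$ increasing. It crosses the stop transversally, once at each critical point. The result is isotopic to $L_\gamma$ for $\gamma=\gamma(\delta/2,\delta;3)$. This is a zero object, because it can be wrapped off itself and into the boundary of $P$. Linking disks at different points are isotopic, so the claim follows from (W3).
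\end{proof}

\section{Comparison with the disk potential}

In this section we compute $CW_X(D,U_R)$ and prove parts (a) and (b) of Theorem \ref{thm:main}. We begin with the disk counts.

Every disk in $Y$ with boundary on $\Pi$ has area in $\frac1k\Z$, since its area is congruent to the holonomy of its boundary. So disks of area $1/k$ have minimal area, and they are simple by Lazzarini's decomposition theorem \cite{Laz}. Such a disk of Maslov index two can degenerate only if $k=1$, to a sphere of area one and Chern number one. These spheres meet $\Pi$ in codimension two, and we choose the base point off them. Thus $W_\Pi$ is well defined, with no monotonicity assumption.

Now let $c$ be an embedded closed curve in $\{r>1\}$ that goes once around the cylinder. The closed Lagrangian $L_c$ is diffeomorphic to $\Gamma$. The degree of $\theta$ defines the \emph{winding number} $\pi_1(\Gamma)\to\Z$, with kernel $\pi_1(\Lambda)$. A disk on $L_c$ whose boundary has winding number $j$ has area $ja$, where
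\[ a=\int_c r\,d\theta>0. \]
So disks of winding number one cannot bubble, and they are simple by \cite{Laz}. Lemma \ref{lem:compact} applies to them for domain-independent $J$. Indeed, the top level of a limit extends over its punctures to a disk in the line bundle $SZ\cup Y$, which is simple for the same reason.

Counting the disks of winding number one and Maslov index two through a base point defines
\[ W_\Gamma\in\Z[\pi_1(\Gamma)]. \]
By the usual cobordism argument it does not depend on $J$ or on $c$. Moving the base point around loops shows that it is central.

Each class occurring in $W_\Pi$ has a unique lift to $\pi_1(\Gamma)$ with winding number one. Let $\widehat W_\Pi$ be the resulting lift of $W_\Pi$.

\begin{lemma}\label{lem:lift}
We have $W_\Gamma=\widehat W_\Pi+\nu\,[\textup{fiber}]$ for an integer $\nu$. It vanishes in case \textup{(S)}, and in case \textup{(F)} if $k\geq2$.
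\end{lemma}

\begin{proof}
Take $c=\{r=2\}$, and consider first $J_0$-holomorphic disks in $SZ$. A disk of winding number one projects to a holomorphic disk $v$ of area $1/k$ with the same Maslov index. Conversely, the lifts of $v$ are the nowhere vanishing holomorphic sections of the pulled-back line bundle with a given constant norm on the boundary. Solving the Dirichlet problem for the logarithm of the norm gives exactly one lift up to phase. The base point fixes the phase.

The linearized operator of the lift is an extension of that of $v$ by the Cauchy--Riemann operator of the trivial pair $(\C,i\R)$. The latter is surjective, and its kernel consists of the constants. So the lift is regular, and its sign agrees with that of $v$ for a suitable global convention. These disks contribute $\widehat W_\Pi$.

In case (F), choose $J$ equal to $J_0$ on $\{r\geq\rho\}$ and let $\rho\to0$. A sequence of disks that leave this region converges to a building. Its top level has negative punctures of multiplicities $d_i\geq1$, and projects to a disk of area $1/k-\sum d_i\geq0$. Hence $k=1$ and the projection is constant. So for small $\rho$ there are additional disks only if $k=1$, and their boundaries are homotopic to the fiber. In case (S), such a top level would be capped by a sphere of Chern number one through the base point of $\Pi$, which we have excluded.
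\end{proof}

\begin{definition}\label{def:W}
Fix $g_0\in\pi_1(\Gamma)$ of winding number one, and set
\[ W_\Lambda=g_0^{-1}W_\Gamma\in R. \]
\end{definition}

Changing $g_0$ multiplies $W_\Lambda$ by an element of $\pi_1(\Lambda)$. Since $W_\Gamma$ is central,
\begin{equation}\label{eq:normal}
W_\Lambda\, s=(g_0^{-1}sg_0)\,W_\Lambda\qquad\text{for all }s\in R.
\end{equation}
In particular $RW_\Lambda$ is a two-sided ideal, which we denote by $(W_\Lambda)$.

We now wrap $U$. For $0<2\eps<\delta$, let
\[ \gamma_1=\gamma(-2\delta,\eps;2),\qquad\gamma_2=\gamma(2\eps-1/k,\eps;2). \]
There are negative isotopies from $\gamma_0$ to $\gamma_1$ and from $\gamma_1$ to $\gamma_2$ that avoid the stop. The arc $\gamma_2$ goes almost once around the cylinder, and its ends lie on $\theta=\eps$ and $\theta=2\eps$. The disk $D$ meets $L_{\gamma_2}$ transversally in two points $x$ and $x'$, lying over
\[ (r,\theta)=(3,\eps)\quad\text{and}\quad(r,\theta)=(3,2\eps) \]
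respectively. It meets $L_{\gamma_1}$ only in $x$. We orient strips so that their boundary on the second Lagrangian runs from the input to the output.

\begin{proposition}\label{prop:strips}
For a suitable almost complex structure and choice of generators, the complex $CF(D,(L_{\gamma_2})_R)$ is $Rx'\oplus Rx$ with
\[ dx'=W_\Lambda\,x,\qquad dx=0. \]
\end{proposition}

\begin{proof}
For $h>3$, cut both ends of $\gamma_2$ at $r=h$ and join them by the short segment $\eps\leq\theta\leq2\eps$. This gives a closed curve $c$, and $D\cap L_c=\{x,x'\}$. The arc $\gamma_0$ cuts the region below $c$ into two pieces. One is the \emph{tip} $\{3\leq r\leq h,\ \eps\leq\theta\leq2\eps\}$, of area $a_1$. The other has area $a_0$, which does not depend on $h$. We have $a=a_0+a_1$.

\emph{Step 1: areas.} The Liouville form is exact on $D$ and restricts to $r\,d\theta$ along $\{q\}\times\gamma_0$. By Stokes' theorem, the area of a strip between $D$ and $L_c$ lies in
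\[ a_1+a\Z\ \text{ from $x$ to $x'$},\qquad a_0+a\Z\ \text{ from $x'$ to $x$}, \]
and in $a\Z$ from either point to itself. Consequently strips of area $a_1$ from $x$ to $x'$, and strips of area $a_0$ from $x'$ to $x$, can neither break nor bubble. Let $T_1$ and $T_0$ be the counts of the rigid ones, weighted by their boundary paths in $L_c$. These counts are unchanged when we deform $J$, or deform $c$ keeping two transverse intersections with $\gamma_0$.

\emph{Step 2: the tip.} We claim that $T_1=\pm\tau$, where $\tau$ is the path $\{q\}\times(\text{boundary of the tip})$ from $x$ to $x'$. Deform $c$ until it is close to a curve with a single quadratic tangency with $\gamma_0$, so that $a_1$ is small. In a fixed neighborhood of the tangency we have
\[ D=T_q^*\Lambda\times\gamma_0,\qquad L_c=\Lambda\times c, \]
and we take $J$ to be a product there. By the monotonicity lemma, strips of area $a_1$ stay in this neighborhood. The component in $T^*\Lambda$ has zero area, so it is constant. The other component is the Riemann map onto the tip. This strip is regular, which proves the claim. In particular $x$ and $x'$ have opposite parities.

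\emph{Step 3: the square of the differential.} Consider the one-dimensional moduli space of strips of index two and area $a$ from $x$ to itself. By Step 1 its ends are of two kinds. The first are broken strips, made of one strip counted by $T_1$ and one counted by $T_0$. The second consist of the constant strip at $x$ and a disk on $L_c$ of winding number one and Maslov index two. There are no disks on $D$, since it is exact. The boundary class in $\pi_1(L_c,x)$ is constant on each component of the moduli space. Counting ends as in \cite{Oh}, with the signs of \cite{FOOO}, gives $T_1T_0=\pm W_\Gamma$. Hence
\[ T_0=\pm\tau^{-1}W_\Gamma. \]

\emph{Step 4: opening the curve.} Every strip from $x'$ to $x$ between $D$ and $L_{\gamma_2}$ has area $a_0$. There are none from $x$ to $x'$, as their area would be $-a_0$. Take $J$ cylindrical and domain-independent for large $r$, and let $h$ be large. In the region $h/4\leq r\leq h/2$ both boundary conditions are conical. After rescaling by $1/h$, the monotonicity lemma shows that a strip crossing this region has area at least $\kappa h$, with $\kappa>0$ independent of $h$. So for large $h$, strips of area $a_0$ stay in $\{r<h/2\}$, where $L_c$ and $L_{\gamma_2}$ coincide. Thus $T_0$ also counts the strips for $L_{\gamma_2}$.

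Finally, choose a path $\sigma$ from $x'$ to $x$ in $L_{\gamma_2}$ with $\tau\sigma=g_0$, and use it to trivialize the local system at $x'$. Then
\[ dx'=\sigma^{-1}T_0\,x=\pm g_0^{-1}W_\Gamma\,x=\pm W_\Lambda\,x. \]
The sign is absorbed in $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)} and \textup{(b)}]
As $\eps\to0$, both ends of $L_{\gamma_2}$ move negatively and converge to the stop, without crossing the boundary of $D$. By (W1), the complex $CF(D,(L_{\gamma_2})_R)$ computes $CW_X(D,U_R)$. Propositions \ref{prop:tensor} and \ref{prop:strips} now give
\[ R\Lotimes_\cC CE(\Lambda)\simeq CW_X(D,U_R)\simeq\Cone(\,\cdot\,W_\Lambda). \]
All these maps commute with the left action of $R$.

It remains to locate the unit. It maps to the generator of $HW_P(D,U_R)$, which is the point $x\in D\cap L_{\gamma_1}$. The isotopy from $\gamma_1$ to $\gamma_2$ moves only the left end, in the negative direction. It is generated by a non-positive Hamiltonian that vanishes near $x$, so it preserves the action of $x$. By the energy estimate for a monotone isotopy, the only continuation strip from $x$ to itself is constant. Since $x'$ has the opposite parity, the continuation map sends $x$ to $x$. This proves (a).

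If $\Lambda$ is aspherical, then $\cC\to R$ is a quasi-isomorphism, so (a) computes $HE(\Lambda)$. The ring homomorphism $R\to HE^{\on{even}}(\Lambda)$ is identified with the projection $R\to R/(W_\Lambda)$. This proves (b).
\end{proof}

\section{Augmentations and representations}\label{sec:aug}

In this section we introduce gradings, finish the proof of Theorem \ref{thm:main}, and prove Theorem \ref{thm:rep}.

\begin{definition}\label{def:monotone}
The pair $(X,\Lambda)$ is \emph{monotone}, with Maslov number $N\geq2$, if $\det_\C TX$ has a trivialization for which the Maslov class of $L_c$ is $N$ times the winding number.
\end{definition}

Any disk $v$ on $\Pi$ lifts to a smooth disk on $L_c$ with the same Maslov index and with winding number $k\,\omega(v)$. So for a monotone pair the Maslov class of $\Pi$ is $\mu=Nk\,\omega$, and $W_\Pi$ counts all disks of Maslov index two. If $N>2$, then $W_\Lambda=0$.

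The Maslov class of $\Lambda$ vanishes, so $CE(\Lambda)$ is $\Z$-graded. In Proposition \ref{prop:strips}, the strip over the tip has index one, and the two classes of strips together have index $N$. Hence
\begin{equation}\label{eq:deg}
\deg x=0,\qquad\deg x'=1-N.
\end{equation}

\begin{lemma}\label{lem:monotone}
Suppose that $Y$ is simply connected, $\Pi$ is monotone, and $\pi_1(\Lambda)\to\pi_1(Z)$ is onto. If $X$ is the symplectization, or a filling with $c_1(X)=0$, then $(X,\Lambda)$ is monotone.
\end{lemma}

\begin{proof}
Let $G=\omega(\pi_2(Y,\Pi))$. Every loop in $\Pi$ bounds a disk, so $G+\Z=\frac1k\Z$. The fiber is homotopic in $Z$ to a loop in $\Lambda$, and this homotopy projects to a disk of area $\pm1$. Hence $G=\frac1k\Z$.

It follows that $\mu=Nk\,\omega$, where $N$ is the minimal Maslov number of $\Pi$, which is even. So $c_1(Y)=(Nk/2)[\omega]$ in the torsion-free group $H^2(Y;\Z)$, and this class pulls back to zero on $Z$. Thus $\det_\C TX$ is trivial in both cases. Since $\pi_1(Z)$ is finite, a multiple of any loop in $\Gamma$ bounds a disk in $Z$. Its Maslov index is that of the projected disk, namely $N$ times the winding number.
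\end{proof}

\begin{remark}\label{rem:cover}
Let $Y$ be simply connected and $\Pi$ monotone. If $[\omega]$ is primitive, then $Z$ is simply connected and the surjectivity is automatic. In general, $\Lambda$ lifts diffeomorphically to the finite cover $Z'\to Z$ that corresponds to the image of $\pi_1(\Lambda)$. This cover is again a circle bundle over $Y$, and Lemma \ref{lem:monotone} applies to its symplectization. Legendrian isotopies lift to $Z'$, so the algebra computed there is an invariant of $\Lambda\subset Z$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(c)}]
The ring $R$ is a domain and $W_\Lambda\neq0$. By (b) and \eqref{eq:deg}, the cohomology $HE(\Lambda)=R/(W_\Lambda)$ is concentrated in degree zero. An $A_\infty$-algebra with this property is quasi-isomorphic to its cohomology by truncation. Truncation is natural, so it is compatible with the map from $\cC\simeq R$.
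\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Write $A=CE(\Lambda)$ and $W=W_\Lambda$, with coefficients in the given field. Let $E$ be any right $R$-module. By Theorem \ref{thm:main}(a) and \eqref{eq:deg}, the induced module $E\Lotimes_\cC A$ has cohomology
\begin{equation}\label{eq:induced}
H^0=E/EW,\qquad H^{1-N}=\{e\in E\mid eW=0\},
\end{equation}
and none in other degrees. The unit $E\to E\Lotimes_\cC A$ induces the projection to $E/EW$. If $E$ extends to an $A$-module, the action map is a left inverse of the unit. So the projection is injective, and $EW=0$.

Conversely, suppose that $EW=0$, and put $M_0=E\Lotimes_\cC A$. We construct $A$-modules
\[ M_0\to M_1\to M_2\to\cdots \]
such that the maps are isomorphisms on $H^0=E$, and the only other cohomology of $M_j$ lies in degree $d_j=1-(j+1)N<0$. The module $M_0$ has this form by \eqref{eq:induced}.

Given $M_j$, let $E'=H^{d_j}(M_j)$. Since $\cC$ is non-positively graded, truncation gives a map of $\cC$-modules $E'[-d_j]\to M_j$. It extends to a map of $A$-modules
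\[ \psi:(E'\Lotimes_\cC A)[-d_j]\to M_j. \]
In degree $d_j$, the identity of $E'$ factors as the projection to $E'/E'W$ followed by $\psi$. Hence $E'W=0$, and $\psi$ is an isomorphism on $H^{d_j}$. By \eqref{eq:induced}, the module $M_{j+1}=\Cone(\psi)$ has cohomology only in degrees $0$ and $d_j-N$, as required.

The homotopy colimit of the $M_j$ is an $A$-module with cohomology only in degree zero. The unit map from $E$ to it is a quasi-isomorphism of $\cC$-modules.
\end{proof}

Let $\Rep(\Lambda)=\on{Hom}(\pi_1(\Lambda),\C^\times)$, and let $\Rep(p):\Rep(\Pi)\to\Rep(\Lambda)$ be restriction. The \emph{augmentation variety} $\Aug(\Lambda)$ is the set of characters that extend to graded $A_\infty$-morphisms $CE(\Lambda)\to\C$.

\begin{corollary}\label{cor:aug}
If $(X,\Lambda)$ is monotone, then $\Aug(\Lambda)=W_\Lambda^{-1}(0)$. If also $\nu=0$, this set is the union of $\Rep(p)(W_\Pi^{-1}(0))$ and the characters that are not invariant under the deck group of $\Lambda\to\Pi$.
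\end{corollary}

\begin{proof}
The first claim is the rank one case of Theorem \ref{thm:rep}. If a character $y$ is not invariant, then \eqref{eq:normal} forces $W_\Lambda(y)=0$. If $y$ is invariant, it extends to a character $\hat y$ of $\pi_1(\Pi)$, because the deck group is cyclic. By Lemma \ref{lem:lift}, $W_\Pi(\hat y)=\hat y(p_*g_0)\,W_\Lambda(y)$.
\end{proof}

For tori the deck group acts trivially on characters, and we recover the formula $\Aug(\Lambda)=\Rep(p)(W_\Pi^{-1}(0))$ of \cite{BCSW}. Example \ref{ex:chiang} shows that the additional characters can occur.

When there is a filling, a theorem of Sylvan lets us pass from $R$ to the full loop space coefficients.

\begin{proposition}\label{prop:loop}
In case \textup{(F)}, and over a field, there is a class $w\in H_{\on{even}}(\Omega\Lambda)$ with degree zero component $W_\Lambda$ such that
\[ CE(\Lambda)\simeq\Cone\big(\cC\xrightarrow{\ \cdot\,w\ }\cC\big) \]
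as left $\cC$-modules. If $(X,\Lambda)$ is monotone, then $w$ has degree $N-2$. In particular, $w=W_\Lambda$ if $N=2$.
\end{proposition}

\begin{proof}
Suppose that the positive pushoff of a Weinstein hypersurface is isotopic to its negative pushoff in the complement of the hypersurface. Sylvan \cite[Theorem 1.3]{Sylvan} proves that the Orlov functor $i$ then has a left adjoint $i^L$, and that the cone of $i^Li\to\on{id}$ is a shift of the monodromy of the isotopy.

For a thin deck-invariant disk bundle $D^*\Lambda\subset Z$, the Reeb flow is such an isotopy. Its monodromy is a deck transformation, which takes cotangent fibers to cotangent fibers. Taking morphisms into a cotangent fiber shows that the cone of $\cC\to CE(\Lambda)$ is a free $\cC$-module of rank one, up to shift. So $CE(\Lambda)$ is the cone of right multiplication by some class $w$.

Now tensor with $R$ and compare with Theorem \ref{thm:main}(a) and \eqref{eq:deg}. This determines the shift. It also shows that the degree zero component of $w$ is $uW_\Lambda$ for a unit $u\in R$. Replace $w$ by $u^{-1}w$.
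\end{proof}

\section{Examples}

In this section we apply the results to projective space and to a base of small Chern number.

\begin{corollary}\label{cor:hms}
Let $\Lambda\subset S^{2n-1}$ be the lift of a monotone torus $\Pi\subset\CP^{n-1}$, and let $X=\C^n$. Then
\[ V_\Lambda=\on{Spec}\Z[H_1(\Lambda)]/(W_\Lambda) \]
is smooth over $\Z$ of relative dimension $n-2$. The category generated by finite rank objects satisfies $\Perf\cW(\C^n,\Lambda)\simeq\Perf(V_\Lambda)$.
\end{corollary}

\begin{proof}
The pair is monotone by Lemma \ref{lem:monotone}. So $L_c\subset\C^n$ is a monotone torus with disk potential $W_\Gamma=zW_\Lambda(y)$, where $z$ is the variable for $g_0$. Over any field, a critical point of the potential of a monotone torus gives non-zero Floer cohomology \cite{BC}. Since $L_c$ is displaceable, there are no critical points. Thus $W_\Lambda$ and $dW_\Lambda$ have no common zero over any field. This proves smoothness, and shows that $W_\Lambda\neq0$.

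The category is generated by the cocores of the critical handles and the linking disks \cite[Theorem 1.13]{GPS2}. As $\C^n$ has no critical handles, $D$ generates. Now apply Theorem \ref{thm:main}(c).
\end{proof}

\begin{example}
Let $a_1,\dots,a_n$ be positive integers with no common factor and with sum $k$. Consider the toric fiber
\[ \Pi=\{[z_1:\dots:z_n]\mid |z_i|^2=a_i/k\}\subset\CP^{n-1}. \]
Its lift is a $k$-fold cover. There are $n$ disks of Maslov index two through each point, with areas $a_i/k$ \cite{ChoOh}. So $W_\Lambda$ has one term for each $i$ with $a_i=1$. If exactly one $a_i$ equals one, then $W_\Lambda$ is a unit and $HE(\Lambda)=0$, although the full potential has zeros. Without monotonicity, therefore, the leading term cannot be replaced by the full potential. If no $a_i$ equals one, then $HE(\Lambda)$ is free of rank two over $R$.
\end{example}

\begin{example}
Let $\Pi$ be the product of the equators in $Y=\CP^1\times\CP^1$, which has minimal Chern number two. Here $Z$ is the unit cotangent bundle of $S^3$, and $\Lambda$ is isotopic to the conormal torus of the unknot \cite{DRG}. We have $k=2$. Up to the signs given by the spin structure,
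\[ W_\Pi=u+u^{-1}+v+v^{-1}=u^{-1}(1+y_1)(1+y_2),\qquad y_1=uv,\quad y_2=u/v. \]
For $X=T^*S^3$ or $X=SZ$ we obtain
\[ CE(\Lambda)\simeq\Z[y_1^{\pm1},y_2^{\pm1}]/\big((1+y_1)(1+y_2)\big). \]
\end{example}

\begin{example}\label{ex:chiang}
The Chiang Lagrangian $\Pi\subset\CP^3$ is the quotient of $SU(2)$ by the binary dihedral group of order $12$. It is monotone with $N=2$ and $H_1(\Pi)=\Z/4$, and the signed count of Maslov index two disks through a point is $\pm3$ \cite{EvL}. So $k=4$, and $\pi_1(\Lambda)$ is generated by an element $g$ of order three. The coset supporting $W_\Pi$ is a single conjugacy class. Since $W_\Pi$ is central,
\[ W_\Lambda=\pm(1+g+g^2); \]
compare Konstantinov \cite{Kon}. Thus $\Aug(\Lambda)$ consists of the two non-trivial characters of $\Z/3$, although $W_\Pi$ has no zeros on $\Rep(\Pi)$.
\end{example}

\section{Obstructions to exact fillings}

In this section $\Lambda\subset S^{2n-1}$ is the lift of a monotone torus in $\CP^{n-1}$, with $n\geq3$. A filling defines a point of $V_\Lambda$, and its cohomology is the Ext-algebra of that point. We show that this forces $V_\Lambda$ to contain a translated subtorus of codimension one.

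\begin{theorem}\label{thm:fill}
Suppose that $\Lambda$ has an exact filling $L\subset\C^n$, with no assumption on its orientability or Maslov class. Then $W_\Lambda$ is divisible over $\C$ by a binomial $y^v-\zeta$ with $v\neq0$ and $\zeta\neq0$. In particular, the lifts of the tori of \cite{Vianna} and \cite{CHW} have no exact fillings.
\end{theorem}

We may assume that $L$ is connected. After an isotopy, $L\cap\{r\geq1\}$ is the cone over $\phi^{-\eps}(\Lambda)$. Letting $\eps\to0$ is a cofinal positive wrapping, and $L$ meets $D$ in one point. So $HW(L,L)=H^*(L)$, and $M=CW(L,D)$ has rank one. Since $D$ generates the category,
\begin{equation}\label{eq:ext}
H^*(L)\cong H^*\on{RHom}_{CE(\Lambda)}(M,M).
\end{equation}
At first this holds only over $\F_2$ and without gradings.

\begin{lemma}\label{lem:spin}
The filling $L$ is orientable and spin, and its Maslov class vanishes. The restriction $H^1(L;\Z)\to H^1(\Lambda;\Z)$ is injective.
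\end{lemma}

\begin{proof}
By Theorem \ref{thm:main}(c) and Corollary \ref{cor:hms}, we may replace $CE(\Lambda)\otimes\F_2$ by the ring $A$ of functions on the smooth variety $V_\Lambda\otimes\F_2$. Then $M$ is an ungraded $A_\infty$-module of rank one. Its binary operation defines an $\F_2$-point of this variety.

The bar complex computing \eqref{eq:ext} is complete for the filtration by length. The leading part of its differential is the ordinary bar differential, and the higher operations of $M$ increase the length by at least two. The Ext-algebra of a smooth point is the exterior algebra on the tangent space. Hence
\[ \dim H^*(L;\F_2)\leq\dim\on{Ext}_A^*(\F_2,\F_2)=2^{n-2}. \]
By Poincar\'e--Lefschetz duality, the image of $H^*(L;\F_2)$ in $H^*(\Lambda;\F_2)$ has half the total dimension, which is $2^{n-2}$. So this restriction map is injective.

The bundle $TL|_\Lambda$ is trivial, so $w_1(L)=w_2(L)=0$. Injectivity also gives $H^1(L,\Lambda;\F_2)=0$. The group $H^1(L,\Lambda;\Z)$ is finitely generated and torsion-free, so it vanishes too. Thus restriction is injective on $H^1(L;\Z)$. The Maslov class of $L$ restricts to that of $\Lambda$, which is zero.
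\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
By Lemma \ref{lem:spin}, $L$ defines an object of the $\Z$-graded category over $\C$. Now $M$ is the skyscraper module of a point of $V_\Lambda(\C)$, and \eqref{eq:ext} identifies $H^1(L;\C)$ with the tangent space at that point. So $b_1(L)=n-2$.

Each rank one local system $\eta$ on $L$ gives in the same way a module $M_\eta$, supported at a point $y(\eta)\in V_\Lambda(\C)$. To find this point, let $E$ be a rank one local system on $\Lambda$. The Lagrangians $L$ and $U$ meet cleanly in one copy of $\Lambda$. By Proposition \ref{prop:tensor} and Po\'zniak's theorem \cite{Poz},
\[ \on{Tor}^R_*(E,M_\eta)\cong HW(L_\eta,U_E)\cong H^*(\Lambda;\eta^{-1}\otimes E\otimes o), \]
where $o$ is a fixed sign character that compares the spin structures. The left side is non-zero only for $E=y(\eta)$, and the right side only for $E=\eta|_\Lambda\otimes o$. Hence $y(\eta)=\eta|_\Lambda\otimes o$.

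Restriction is injective on $H^1(L;\Z)$, so the points $y(\eta)$ contain a translate of a subtorus of dimension $n-2$ in $\Rep(\Lambda)\cong(\C^\times)^{n-1}$. Such a translate is defined by an irreducible binomial $y^v-\zeta$. It lies in $V_\Lambda$, so this binomial divides $W_\Lambda$.

The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors. So the Newton polytope of $W_\Lambda$, which is a translate of that of $W_\Pi$, has a segment as a summand. For Vianna's tori this polytope is a triangle \cite{Vianna}. For the tori of Chanda--Hirschi--Wang it is a non-degenerate simplex \cite[Theorem 1.1]{CHW}. Every Minkowski summand of a simplex is a point or is homothetic to the simplex. Since $n-1\geq2$, it cannot be a segment, so these lifts have no exact fillings.
\end{proof}

\end{document}
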